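# Fast topological solitons and their speed limit in a chain of coupled parametric resonators

Claude

*Autonomous unpublished manuscript*

The range of velocities at which a phase boundary can travel along a chain of parametric resonators is studied analytically in the continuum model of Yamaguchi and Houri. The natural velocity scale is the minimum phase velocity $v_L$ of the linear libration waves. At zero detuning, the travelling-wave problem reduces exactly to a first-order equation, and we prove that a localized kink of helicity $1/2$ exists at every velocity $0<|v|\le0.85\,v_L$. We also prove, for every detuning in the bistable range considered, that the velocities of localized kinks are bounded strictly below $v_L$. The obstruction is nonlinear: an invariant torus of the profile equation encloses each phase state. Finally, the mobility of a damped kink under a weak harmonic drive is obtained in closed form.

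## I. Introduction

A resonator pumped at twice its eigenfrequency oscillates in one of two states of opposite phase. In a chain of such resonators, domains of the two states are separated by a kink. Yamaguchi and Houri [1] proposed generating and steering this kink in an electromechanical array. They calculated the travelling profile to first order in the velocity, solving the correction equation numerically, and simulated its damped and driven motion. Since the model has neither Galilean nor Lorentz invariance, this leaves open how fast a kink can travel.

The continuum limit is the parametrically driven defocusing nonlinear Schrödinger equation, whose static kink is well known [2]. Barashenkov, Woodford and Zemlyanaya [3,4] proved its spectral stability and continued it numerically to finite velocities. They noticed that the branch turns close to the minimum phase velocity $v_L$ of linear waves. Alama, Bronsard, Contreras, Dadok and Sternberg [5], and then Dadok and Sternberg [6], constructed travelling kinks for classes of bistable Schrödinger systems by constrained minimization. In their approach the velocity is a Lagrange multiplier and cannot be prescribed. Reference [5] bounds it by the linear threshold and asks which velocities are attained.

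In this paper, we bound the attainable range from both sides. Section III proves existence up to $0.85\,v_L$ in the model of Ref. [1]. Our reduction leads to a planar equation that Wilczyński [7] studied as an example of chaos. His theorem, transferred through the reduction, covers velocities up to $0.25\,v_L$. Section IV shows that the linear threshold is not sharp, because kinks are absent from a whole interval of velocities below it. Section V gives the exact coefficient of the drift law observed in Ref. [1].

## II. Model

Let $\psi=S+iC$ collect the two normalized quadratures, with the resonance frequency and the resonator spacing set to one. The continuum equation is

$$
\psi_t=\frac i2\left[g\psi_{xx}+\Gamma\left(\bar\psi+\Delta\psi-|\psi|^2\psi\right)\right]-\frac\gamma2\psi-iF_0. \tag{1}
$$

Here $g>0$ is the coupling, $\Gamma>0$ the pump amplitude, $\gamma=1/Q$ the damping and $F_0$ the harmonic drive. We have added a detuning $\Delta>-1$. Reference [1] has $\Delta=0$, and the parameter $h$ of Ref. [3] equals $1/\Delta$. Until Section V, we set $\gamma=F_0=0$.

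We divide $\psi$ by $\sqrt{1+\Delta}$ and introduce

$$
a=\frac1{\sqrt{1+\Delta}},\qquad \lambda=\sqrt{\frac{2g}\Gamma},\qquad y=\frac{x-vt}{a\lambda},\qquad \nu=\frac{4av}{\sqrt{2g\Gamma}} .
$$

A travelling wave then satisfies

$$
\psi''-i\nu\psi'=2(|\psi|^2-1)\psi+4ia^2C. \tag{2}
$$

With $y$ as time, this is a Hamiltonian system with two degrees of freedom. Its Lagrangian and conserved Hamiltonian are

$$
\mathcal L=\tfrac12|\psi'|^2+V+\nu CS',\qquad H=\tfrac12|\psi'|^2-V,\qquad V=\tfrac12(1-|\psi|^2)^2+2a^2C^2. \tag{3}
$$

A *kink* is a solution with $\psi(\pm\infty)=\pm1$ and finite energy $\int(\frac12|\psi'|^2+V)\,dy$. For a kink, $\psi'$ and $\psi''$ are square integrable, so $\psi'\to0$ and $H=0$. We call a kink *localized* if $|\psi\mp1|+|\psi'|$ is integrable at $\pm\infty$. Complex conjugation reverses $\nu$, so it suffices to take $\nu\ge0$.

Consider a small libration wave $S-1=\alpha_1\cos ky$, $C=\alpha_2\sin ky$. It solves the linearized equation when $(\alpha_1,\alpha_2)$ is a null vector of

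$$
L(k)=\begin{pmatrix}k^2+4&-\nu k\\-\nu k&k^2+4a^2\end{pmatrix},\qquad
\det L(k)=(k^2-4a)^2+(\nu_L^2-\nu^2)k^2, \tag{4}
$$

where $\nu_L=2(1+a)$. The minimum phase velocity is therefore

$$
v_L=\sqrt{g\Gamma/2}\,\left(1+\sqrt{1+\Delta}\right),
$$

which equals $\sqrt{2g\Gamma}$ at zero detuning. For all $\nu<\nu_L$, the equilibria $\psi=\pm1$ of Eq. (2) are hyperbolic. Linear theory thus permits exponentially decaying tails throughout this range.

## III. First-order reduction and fast kink solutions

In this section $\Delta=0$, so that $a=1$ and $\sigma\equiv\nu/4=v/v_L$. The potential becomes $V=\frac12|1-\psi^2|^2$, and Eq. (2) reads

$$
\psi''-i\nu\psi'=-2\bar\psi(1-\psi^2). \tag{5}
$$

A nonconstant solution with $H=0$ never equals $\pm1$, since $\psi'$ would vanish there too. Hence $\psi'=e^{i\chi(y)}(1-\bar\psi^2)$ for a smooth real function $\chi$. Differentiation gives $\psi''=i\chi'\psi'-2\bar\psi(1-\psi^2)$. On the level $H=0$, Eq. (5) is therefore equivalent to

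$$
\psi'=e^{i(\nu y+\chi_0)}(1-\bar\psi^2). \tag{6}
$$

For $\nu=0$, this is the known Bogomolny factorization of the Wess–Zumino model [8], which gives the static kink $\tanh y$. Motion makes the Bogomolny phase rotate uniformly.

In the variable $t=\nu y+\chi_0+\pi$, Eq. (6) becomes $\dot z=Re^{it}(\bar z^2-1)$ with $R=1/\nu$. Theorem 1 of Ref. [7] gives heteroclinic solutions of this equation for $R\ge1$, that is, for $\sigma\le1/4$. The next result reaches $R=5/17$ and does not use that theorem.

**Theorem 1.** *Let $\Delta=0$ and $0<|v|\le0.85\,v_L$. There is a kink of velocity $v$ that approaches $\pm1$ exponentially and satisfies $\psi(-y)=-\overline{\psi(y)}$. It never vanishes, $S>0$ for $y>0$, and its topological charge is*

$$
\frac1{2\pi}\int\frac{SC'-CS'}{S^2+C^2}\,dy=\frac12\operatorname{sgn}v .
$$

The proof is a shooting argument of Ważewski type [9], carried out in coordinates in which the profile moves at unit speed. We write $\psi=\tanh(\xi-ip)$, so that

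$$
S=\frac{\sinh2\xi}{\cosh2\xi+\cos2p},\qquad C=-\frac{\sin2p}{\cosh2\xi+\cos2p}. \tag{7}
$$

We express $H=0$ as $\psi'=(1-\psi^2)e^{-i\beta}$. Then $\psi''=-(i\beta'+2\psi e^{-i\beta})\psi'$, and Eq. (5) is equivalent to

$$
\xi'=\cos\beta,\qquad p'=\sin\beta,\qquad \beta'=4(S\sin\beta-C\cos\beta-\sigma). \tag{8}
$$

We seek a trajectory along which $\xi$ increases from $0$ to $\infty$. As a barrier, we use the quarter circle

$$
\xi=r\sin\vartheta,\qquad p=p_0+r(1-\cos\vartheta),\qquad 0\le\vartheta\le\frac\pi2, \tag{9}
$$

with $r=1.26$ and $p_0=\pi/4+0.09$. Let $Z$ be the closed set of points with $0\le\xi\le r$ whose coordinate $p$ is at least its value on this arc.

**Lemma.** *(i) On the arc, $S\sin\vartheta-C\cos\vartheta>1.05$. (ii) If $\xi>0$, $p\ge\pi/2$ and $(\xi,p)\notin Z$, then $S>0.85$.*

*Proof.* (i) Put $K=2.52$, $d=1-\cos\vartheta$, $u=\sin^2\vartheta=2d-d^2$ and $Y=0.18+Kd$. On the arc, $2\xi=K\sqrt u$ and $2p=\pi/2+Y$. After multiplication by the positive denominator in Eq. (7), the claim becomes $A(u)+B(d)>0$, where

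$$
A(u)=\sqrt u\sinh(K\sqrt u)-1.05\cosh(K\sqrt u),\qquad B(d)=(1-d)\cos Y+1.05\sin Y .
$$

The power series of $A$ gives

$$
A(u)=-1.05+\sum_{n\ge1}\frac{K^{2n-1}(2n-2.646)}{(2n)!}u^n
\ge-1.05-0.814u+0.9u^2+0.47u^3+0.085u^4 .
$$

This polynomial is convex on $[0,1]$. Its tangents at $u=0,\ 0.35,\ 0.7,\ 1$, rounded downward, give the four lower bounds $\ell\le A$ in the table below. The first also uses $u\le2d$. Each $\ell$ is concave as a function of $d$.

The function $B$ is concave too. Indeed,

$$
B''=-K\left[0.646\sin Y+(2.7-Y)\cos Y\right],\qquad 0.18\le Y\le2.7,
$$

and the bracket is clearly positive for $Y\le\pi/2$. For $\pi/2\le Y\le2.6$, we have

$$
(2.7-Y)|\cos Y|\le(2.7-Y)(Y-\pi/2)<0.32<0.646\sin2.6 .
$$

For $Y\ge2.6$, we have $(2.7-Y)|\cos Y|\le0.1<0.646\sin2.7$.

It therefore suffices to check $\ell+B>0$ at the ends of each interval.

| Interval of $d$ | Lower bound $\ell$ | $\ell$ at the ends is at least | $B$ at the ends exceeds |
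|---|---|---|---|
| $[0,\,0.1]$ | $-1.05-1.63d$ | $-1.05,\ -1.213$ | $1.17,\ 1.25$ |
| $[0.1,\,0.35]$ | $-1.21$ | $-1.21,\ -1.21$ | $1.25,\ 1.23$ |
| $[0.35,\,0.6]$ | $-1.88+1.25u$ | $-1.16,\ -0.83$ | $1.23,\ 0.99$ |
| $[0.6,\,1]$ | $-3.15+2.73u$ | $-0.86,\ -0.42$ | $0.99,\ 0.44$ |

All eight sums are positive.

(ii) If $\xi\ge r$, Eq. (7) gives $S\ge\tanh\xi\ge\tanh1.26>0.85$. If $\xi<r$, then $\pi/2\le p<p_0+r<3\pi/4$, so $\cos2p\le0$. Since $\sin\vartheta\ge1-\cos\vartheta$, we also have $\xi\ge p-p_0>0.69$. Hence $S\ge\tanh2\xi>\tanh1.38>0.85$. ∎

*Proof of Theorem 1.* Fix $0<\sigma\le0.85$. We solve Eq. (8) with initial data $(\xi,p,\beta)=(0,\eta,0)$, where $0<\eta<p_0$, and define the closed sets

$$
\mathcal E_-=\{p\le0\}\cup\{\beta\le-\pi/2\},\qquad
\mathcal E_+=\{(\xi,p)\in Z\}\cup\{\beta\ge\pi/2\}.
$$

Until the trajectory meets one of them, $\xi$ increases strictly. It thus stays away from the poles of Eq. (7), which lie on $\xi=0$, and cannot blow up.

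We claim that at first contact the trajectory meets only one of $\mathcal E_\pm$ and immediately enters its interior. There are four cases.

1. *Contact with $p=0$.* Here $\beta\le0$. If $\beta=0$, then $p''=-4\sigma<0$, so $p$ was negative just before, which is impossible. Thus $\beta<0$ and $p'<0$.

2. *Contact with $\beta=-\pi/2$.* Here $\beta'=-4(S+\sigma)<0$.

3. *Contact with $Z$.* Since $\xi$ increases, the contact lies on the arc (9), and arrival from outside requires $\beta\ge\vartheta$. The function $\rho=\xi^2+(p-p_0-r)^2-r^2$ is positive just before contact, and at contact $\rho'=2r\sin(\vartheta-\beta)$. If $\beta=\vartheta$, part (i) of the Lemma gives $\beta'>0.8>1/r$. Then $\rho''=2(1-r\beta')<0$, contradicting the earlier positivity of $\rho$. Thus $\vartheta<\beta\le\pi/2$, and the arc is crossed transversally.

4. *Contact with $\beta=\pi/2$ outside $Z$.* Here $p>0$ and $\beta'=4(S-\sigma)\ge0$. Suppose $\beta'=0$. Then $S=\sigma$, and $\psi'=-i(1-\psi^2)$ gives $\beta''=4S'=-8SC$. First contact requires $\beta''\le0$, so $C\ge0$, and Eq. (7) gives $p\ge\pi/2$. Part (ii) of the Lemma now gives $S>\sigma$, a contradiction. Thus $\beta'>0$.

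Since $\beta<0$ in the first two cases and $\beta>0$ in the last two, the claim follows. By continuous dependence on $\eta$, the values leading first to $\mathcal E_-$ and those leading first to $\mathcal E_+$ form disjoint open subsets of $(0,p_0)$.

Both subsets are nonempty. For $\eta=0$, we have $p'(0)=0$ and $p''(0)<0$, so small positive $\eta$ lead to $\mathcal E_-$. For $\eta=p_0$, we have $\rho'(0)=0$ and $\rho''(0)<0$, so nearby $\eta$ lead to $\mathcal E_+$. As the interval is connected, some $\eta$ belongs to neither subset. Its trajectory has $|\beta|<\pi/2$ for all $y\ge0$.

On this trajectory $\xi\to\infty$. Otherwise $\int_0^\infty\cos\beta\,dy$ would be finite, with $\beta'$ and $\beta''$ bounded. This would force $\beta\to\pm\pi/2$ and $\beta'\to0$, and hence $|S|\to\sigma$. But $|p'|\to1$ would make $p$ pass through $\pi/2$ modulo $\pi$ at arbitrarily large $y$, and there $S=\coth\xi>1$.

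Consequently $(\psi,\psi')\to(1,0)$, and the convergence is exponential by hyperbolicity. Equation (5) is invariant under $\psi(y)\mapsto-\overline{\psi(-y)}$. The initial data $\psi(0)=-i\tan\eta$ and $\psi'(0)=\sec^2\eta$ are fixed by this reflection, so the solution extends to a symmetric kink. For $y>0$, we have $\xi>0$ and hence $S>0$. The argument of $\psi$ therefore goes from $-\pi$ through $-\pi/2$ to $0$, which gives the charge $1/2$. ∎

The upper part of this range cannot be reached by global minimization of the action $\int\mathcal L\,dy$. One turn of $\psi$ around the unit circle costs an energy arbitrarily close to $\oint|1-\psi^2|\,|d\psi|=8$, while the term $\nu CS'$ contributes $-\pi\nu$. The action is thus unbounded below once $v>(2/\pi)v_L\approx0.64\,v_L$.

## IV. Invariant tori and the speed limit

We now allow any detuning $\Delta>-1$ and show that kinks do not persist up to $v_L$.

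**Theorem 2.** *For every $a>0$, there is $\delta>0$ such that Eq. (2) has no localized kink with $|\nu|\ge\nu_L-\delta$. In this range it has no kink at all, except possibly at the single resonant speed $|\nu|=\sqrt{\nu_L^2+2a}$.*

At $\nu=\nu_L$, the determinant (4) has a double root at $k=2\sqrt a$, where $L(k)$ has rank one. The equilibrium $\psi=1$ therefore has double, non-semisimple eigenvalues $\pm ik$, and undergoes a Hamiltonian Hopf bifurcation. We use two standard results.

*Normal form* [10,11]. Near such an equilibrium, an analytic canonical transformation, combined if necessary with a reversal of time, brings the Hamiltonian to the form

$$
H=kN+\tfrac12|w|^2+\tfrac14b|u|^4+b_1|u|^2N+b_2N^2+O\left(|(u,w)|^5\right). \tag{10}
$$

Here $u\in\mathbb C\simeq\mathbb R^2$ is the coordinate, $w$ is its conjugate momentum, and $N=\operatorname{Im}(\bar uw)$.

*Small twist theorem* [12]. Let $\Omega$ be smooth on a compact interval, with $\Omega'\ne0$. Consider an annulus map

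$$
(\phi,I)\mapsto\left(\phi+\tau[\Omega(I)+f_1],\ I+\tau f_2\right),\qquad 0<\tau\le1, \tag{11}
$$

under which every simple closed curve encircling the annulus meets its image. If $f_1(\phi,I)$ and $f_2(\phi,I)$ are sufficiently small in a fixed $C^l$ norm, the map has an invariant closed curve $I=I(\phi)$. The required smallness does not depend on $\tau$.

It is known that $b>0$ implies Lyapunov stability at the bifurcation point, by way of invariant tori [11]. We show that $b>0$ for every detuning. We then construct a torus in the level $H=0$ that survives for $\nu<\nu_L$ and blocks the kink.

*Proof of Theorem 2.*

**Step 1: the sign of $b$.** We determine it from the small periodic waves at $\nu=\nu_L$. With $s=S-1$,

$$
V=2s^2+2a^2C^2+2s(s^2+C^2)+\tfrac12(s^2+C^2)^2 .
$$

The null vector of $L(k)$ is $(\sqrt a,1)$. We apply the Lyapunov–Schmidt reduction to periodic functions with $s$ even and $C$ odd, with leading part

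$$
(s,C)=A(\sqrt a\cos\varphi,\ \sin\varphi),\qquad \varphi=(k+\kappa)y .
$$

The mean of $\mathcal L$ has four leading contributions.

First, $\operatorname{tr}L(k)=4(1+a)^2$ and $\det L(k+\kappa)=16a\kappa^2+O(\kappa^3)$. The small eigenvalue is thus $4a\kappa^2/(1+a)^2+O(\kappa^3)$. Multiplied by $(1+a)A^2/4$, it contributes $a\kappa^2A^2/(1+a)$.

Second, the quartic part of $V$ contributes $(3a^2+2a+3)A^4/16$.

The other two contributions come from the gradient of the cubic part,

$$
(6s^2+2C^2,\ 4sC)=A^2\left(3a+1+(3a-1)\cos2\varphi,\ 2\sqrt a\sin2\varphi\right).
$$

Eliminating the induced mean shift contributes $-(3a+1)^2A^4/8$. For the second harmonic, put $\mathbf f=(3a-1,\,2\sqrt a)$ and note that

$$
L(2k)=\begin{pmatrix}16a+4&-8(1+a)\sqrt a\\-8(1+a)\sqrt a&16a+4a^2\end{pmatrix},\qquad \det L(2k)=144a^2 .
$$

Its elimination contributes $-\frac14A^4\,\mathbf f^{T}L(2k)^{-1}\mathbf f=-(a^2+6a+1)A^4/16$.

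Adding the four terms gives

$$
\langle\mathcal L\rangle=\frac{a}{1+a}\kappa^2A^2-a(1+a)A^4+A^2\,O\left(|\kappa|^3+|\kappa|A^2+A^4\right). \tag{12}
$$

We impose $\partial_A\langle\mathcal L\rangle=0$ and solve for $\kappa/A$ by the implicit function theorem. This gives periodic solutions with

$$
\kappa^2=2(1+a)^2A^2+O(A^3). \tag{13}
$$

Now consider these solutions in the coordinates of Eq. (10). There the equations of motion have no quadratic terms, so all Fourier components other than $e^{i\varphi}$ are $O(A^3)$. The $e^{i\varphi}$ components satisfy

$$
w_1=i\kappa u_1+O(A^3),\qquad i\kappa w_1=-b|u_1|^2u_1+O(A^4),
$$

with $|u_1|$ comparable to $A$. Hence $\kappa^2=b|u_1|^2+O(A^3)$, and comparison with Eq. (13) proves $b>0$.

**Step 2: an invariant torus.** Let $\varepsilon$ be small and $|\nu-\nu_L|\le\varepsilon^3$. In the canonical variables $(s,C;\,S'+\nu C,\,C')$, the Hamiltonian differs from its value at $\nu_L$ by a quadratic form with coefficients $O(\varepsilon^3)$. We apply the transformation that gives Eq. (10) at $\nu_L$, and scale $u=\varepsilon U$, $w=\varepsilon^2W$. The motion of $(U,W)$ is governed by

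$$
\varepsilon^{-3}H=k\operatorname{Im}(\bar UW)+\varepsilon h+O(\varepsilon^2),\qquad h=\tfrac12|W|^2+\tfrac14b|U|^4 . \tag{14}
$$

Here and below, remainders are uniform on compact sets, together with any fixed number of derivatives.

Because $b>0$, the shell $1\le h\le4$ is compact and encloses the equilibrium. On its intersection with $H=0$, we have $\operatorname{Im}(\bar UW)=O(\varepsilon)$. We can therefore use the coordinates

$$
(U,W)=e^{i\theta}\left[(X_1,X_2)+in(-X_2,X_1)\right],
$$

with $X_1,X_2,n$ real and $n$ small. They satisfy

$$
U^2+W^2=e^{2i\theta}(1-n^2)(X_1^2+X_2^2),\qquad \operatorname{Im}(\bar UW)=n(X_1^2+X_2^2).
$$

The first identity determines $\theta$ modulo $\pi$, so the coordinates form a smooth double cover. By the second identity and Eq. (14), the level $H=0$ is a graph $n=O(\varepsilon)$ over $(\theta,X_1,X_2)$.

The first term of Eq. (14) only rotates $\theta$, and the flow of $h$ preserves $n=0$. On the graph we thus have

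$$
\theta'=k+O(\varepsilon),\qquad X_1'=\varepsilon X_2+O(\varepsilon^2),\qquad X_2'=-\varepsilon bX_1^3+O(\varepsilon^2). \tag{15}
$$

Let $(\phi,I)$ be the angle and action of the oscillator $\frac12X_2^2+\frac14bX_1^4$. Its frequency is $\Omega(I)\propto I^{1/3}$, so $\Omega'\neq0$. On the annulus where the oscillator energy lies in $[2,3]$, the return map from $\theta=0$ to $\theta=2\pi$ has the form (11), with $\tau=2\pi\varepsilon/k$ and $f_1,f_2=O(\varepsilon)$.

This map has the intersection property. The section is transverse to the flow within the energy level, so the symplectic form restricts to an area form on it. By the Poincaré–Cartan invariant, the map preserves $\oint\operatorname{Re}(\bar W\,dU)$. If an encircling curve were disjoint from its image, the two would bound a region of nonzero area, and their integrals would differ.

We fix $\varepsilon$ small enough for the twist theorem to apply, and put $\delta=\varepsilon^3$. For every $|\nu-\nu_L|\le\delta$, the invariant curve sweeps out an invariant torus. In the double cover of $H=0$, this torus separates $h=1$ from $h=4$.

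A kink lies in $H=0$, has $h\to0$ as $\psi\to1$, and must leave the small neighbourhood $h\le4$ to reach $\psi=-1$. It therefore contains a segment that crosses the shell, and a lift of this segment meets the torus. By invariance, the whole orbit then stays in the shell, which is a contradiction. Hence there is no kink for $|\nu-\nu_L|\le\delta$.

**Step 3: velocities above $v_L$.** For $\nu>\nu_L$, Eq. (4) gives simple eigenvalues $\pm ik_1$ and $\pm ik_2$, where

$$
0<k_1<k_2,\qquad k_1k_2=4a,\qquad (k_2-k_1)^2=\nu^2-\nu_L^2 .
$$

In suitable linear coordinates $z$ for $(\psi-1,\psi')$, the linear flow preserves $|z|$. On the tail of a kink, $z\neq0$ and $|z|'\ge-c|z|^2$. Thus $|z|\ge c'/y$ for large $y$, and the kink is not localized.

The only possible quadratic resonance is $k_2=2k_1$, which means $\nu^2=\nu_L^2+2a$. At any other speed, a near-identity quadratic change of variables removes all quadratic terms. Then $|z|'\ge-c|z|^3$, so $|z|^2\ge c'/y$ for large $y$. This contradicts finite energy. ∎

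## V. Damping and harmonic drive

We return to $\Delta=0$. The first-order velocity correction to the profile is known to be expressible by quadratures [4]. Expanding Eq. (6) gives it in the simple form $C=-\nu\Phi$, where

$$
\Phi(y)=\cosh^2y\int_y^\infty s\operatorname{sech}^4s\,ds. \tag{16}
$$

This function is even and decays exponentially. Differentiating $\Phi'=2\Phi\tanh y-y\operatorname{sech}^2y$ confirms that

$$
L_-\Phi=\operatorname{sech}^2y,\qquad L_-=-\partial_y^2+2+2\tanh^2y .
$$

The function computed numerically in Ref. [1] is thus $C_1(z)=-\sqrt2\,\Phi(z/\sqrt2)$. Its central value is $-\sqrt2(4\ln2-1)/6\approx-0.418$, in agreement with the fitted value $-0.42$. Integration by parts gives

$$
M\equiv\int\Phi\operatorname{sech}^2y\,dy=\int y^2\operatorname{sech}^4y\,dy=\frac{\pi^2-6}9,\qquad \int\Phi\,dy=\frac{M+1}2. \tag{17}
$$

**Proposition 3.** *Let $0<\gamma<\Gamma$, and define $\theta\in(0,\pi/4)$ by $\sin2\theta=\gamma/\Gamma$. For small $F_0$, the static kink of Eq. (1) continues to a travelling front, locally unique up to translation, with velocity*

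$$
v=\frac{\lambda F_0}{\cos2\theta}\left[\frac{9}{4(\pi^2-6)\sin\theta}+\frac{\sin\theta}2\right]+O(F_0^2). \tag{18}
$$

*Proof.* Put $A=\sqrt{\cos2\theta}$ and $\psi=Ae^{i\theta}\Psi(y)$, with $y=A(x-vt)/\lambda$. Equation (1) becomes

$$
\Psi''-i\nu\Psi'+2\bar\Psi(1-\Psi^2)=\tilde\gamma\operatorname{Im}\Psi+fe^{-i\theta},
$$

where $\nu=4v/(\lambda\Gamma A)$, $\tilde\gamma=4\tan2\theta$ and $f=4F_0/(\Gamma A^3)$.

Write $\Psi=\tanh y+s+ic$ with $s(0)=0$. We work with functions that, together with two derivatives, are continuous and have limits at $\pm\infty$. The linearization at $f=0$ is

$$
(s,c,\nu)\mapsto-\left(L_+s+\tilde\gamma c,\ L_-c+\nu\operatorname{sech}^2y\right),\qquad L_+=-\partial_y^2+6\tanh^2y-2 .
$$

The operator $L_-$ is invertible. The kernel of $L_+$ is spanned by $\operatorname{sech}^2y$, and its range consists of the functions orthogonal to this one. Since $\tilde\gamma M\ne0$, the orthogonality condition determines $\nu$ uniquely. The linearization is therefore an isomorphism, and the implicit function theorem gives a smooth branch in $f$.

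At first order in $f$,

$$
L_+s_1=-\tilde\gamma c_1-\cos\theta,\qquad L_-c_1=\sin\theta-\nu_1\operatorname{sech}^2y .
$$

By Eq. (17), the solvability condition is

$$
\tilde\gamma\left[\tfrac12(M+1)\sin\theta-M\nu_1\right]+2\cos\theta=0 .
$$

It gives $\nu_1=1/(4M\sin\theta)+\frac12\sin\theta$, which is Eq. (18). ∎

For $\gamma\ll\Gamma$, the linear term reduces to

$$
v\simeq\frac9{2(\pi^2-6)}\,v_LQF_0\approx1.163\,v_LQF_0 .
$$

This supplies the coefficient of the proportionality $v\propto QF_0$ seen in the simulations of Ref. [1].

## VI. Discussion

Let $v_{\max}$ be the supremum of the velocities of localized kinks in the undamped continuum model of Ref. [1]. Theorems 1 and 2 give

$$
0.85\sqrt{2g\Gamma}\ \le\ v_{\max}\ <\ \sqrt{2g\Gamma}, \tag{19}
$$

and every velocity up to the lower bound is attained.

Reference [1] compared the kink velocity with the maximum group velocity $g$ of the lattice. The ratio of the two scales is $v_L/g=2/\lambda$. They happen to coincide for the parameters $g=0.02$ and $\Gamma=0.01$ simulated there. For wider kinks, to which the continuum model applies best, $v_L$ is the smaller one, and it can be tuned through the pump amplitude.

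Theorem 2 also applies to the detuned equation of Refs. [3,4]. No branch of Néel or Bloch walls can be continued all the way to $v_L$, and the same is true of bound states of any odd number of walls. This is consistent with the turning of the branch reported in Ref. [3].

Several questions remain. The gap $\delta$ is not explicit, and we do not determine which velocities between $0.85\,v_L$ and $v_{\max}$ occur. We also do not decide whether a kink with slowly decaying tails exists at the resonant speed, which is $\frac32\sqrt{g\Gamma}$ at zero detuning. The dynamical stability of the fast kinks and the effects of lattice discreteness are not treated here.

## VII. Conclusion

Travelling topological solitons in the continuum model of a parametric-resonator chain were studied without assuming a small velocity. At zero detuning, kinks of helicity $1/2$ exist at every nonzero velocity up to 85% of the minimum phase velocity of libration waves. For every detuning $\Delta>-1$, an invariant torus prevents kinks from approaching that velocity, so the speed limit of localized kinks is strictly lower than linear theory suggests. The first-order profile and the mobility under damping were obtained in closed form.
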